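\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection\alph{subsection}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\A}{\mathcal A}
\newcommand{\Sbad}{\mathcal S}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the uncertainty principle for arithmetic sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granville and Soundararajan showed that a sequence with arithmetic structure cannot be very evenly distributed in both short intervals and arithmetic progressions. They deduced this from an oscillation theorem for multiplicative functions. We obtain their principle, with a better exponent, from a few lines of inclusion--exclusion that take the place of the oscillation theorem. We also give a short proof of the oscillation theorem itself, with no loss in any constant, from a single convolution identity.
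\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the reason why sequences of arithmetic interest fail to be equidistributed. Roth \cite{Ro} proved that any set of integers whose density stays away from $0$ and $1$ is slightly irregular in some arithmetic progression. For the primes, Maier \cite{Ma} found irregularities as large as the main term: for each fixed $A>1$, some intervals $(x,x+(\log x)^A)$ contain too many primes by a constant factor, and others too few. Friedlander and Granville \cite{FG} found the same behavior in progressions to large moduli, and Balog and Wooley \cite{BW} found it for sums of two squares in short intervals. These works, and the more uniform results of \cite{FGHM}, rest on the oscillation of particular sifting functions.

Granville and Soundararajan \cite{GS} showed that the phenomenon is general. Their work has two levels. The \emph{uncertainty principle} (Theorems 2.4 and 2.5 of \cite{GS}) applies to any sequence in which the multiples of sufficiently many primes are under-represented. It is deduced from the \emph{oscillation theorem} (Theorem 3.1 of \cite{GS}), their main result, which concerns multiplicative functions with values in $[0,1]$. For expositions see \cite{Gr} and \cite{So}. We prove both results in full, and the two proofs are independent of each other.

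\subsection{An example}

The new idea is already visible in the sieve of Eratosthenes. Let $q_1,\dots,q_k$ be pairwise coprime integers with no prime factor below $P$, and let $y<P^k$ be a positive integer. No $n\le y$ has a factor in common with every $q_i$. Yet the integers that do so have density $\prod_i(1-\phi(q_i)/q_i)$. Inclusion--exclusion expresses their number in terms of $2^k$ sifting functions. Hence, for some product $d$ of the $q_i$,
\[
\Big|\#\{n\le y:(n,d)=1\}-\frac{\phi(d)}{d}\,y\Big|\ \ge\ \frac{y}{2^k}\prod_{i=1}^k\Big(1-\frac{\phi(q_i)}{q_i}\Big).
\]
Fix $u$ and an integer $k>2u$, and share the primes in $[\sqrt z,z]$ evenly among the $q_i$. For large $z$ we find an error $\gg_k y$ at $y=\lfloor z^u\rfloor$. This is the kind of error that Maier's method needs.

\subsection{General results}

The example does not tell us which divisor $d$ of $q_1\cdots q_k$ misbehaves. For the uncertainty principle this does not matter, since a sequence that is well distributed modulo $q$ is well distributed modulo every divisor of $q$. In this way we prove Theorem \ref{thm:UP}, which contains Theorems 2.4 and 2.5 of \cite{GS}. It replaces the factor $1+25\eta$ in their exponent by $1+4\eta$, and it lets us prescribe the length of the short interval. The proof uses no Dirichlet series or integral transform. About primes it needs only Bertrand's postulate and the classical bounds
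\begin{equation}\label{eq:cheb}
\prod_{p\le z}p\le 4^z,\qquad \sum_{\sqrt z\le p\le z}\frac1p\ll1 .
\end{equation}

The oscillation theorem gives finer information: errors of both signs, for a prescribed modulus. We prove it as Theorem \ref{thm:osc}. Here we keep two ideas of \cite{GS}, namely to detect the oscillation at frequency $\pi$ and to locate it by Rankin's trick. The simplification comes from writing the weighted error term as a convolution, on the whole real line, with one non-negative kernel. A single Euler product then gives the upper bound and both tail estimates. The analytic continuation of the Laplace transform and the estimates for $\zeta(s)$ in \cite{GS} are replaced by the trivial bounds for this kernel.

The framework below is that of \cite{GS}, and the matrix argument is Maier's, in the form given in \cite{FG} and \cite{GS}. That a small integer cannot have many large prime factors is the familiar limitation of the Kubilius model \cite{Ku}. We know of no earlier use of it, through blocks of primes, to produce irregularities of Maier's type.

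In \S2 we set up the framework and state the uncertainty principle. The oscillation theorem is proved in \S3a, and its combinatorial substitute in \S3b. In \S4 we prove the uncertainty principle, using only \S2 and \S3b.

\section{The framework}

Let $a(n)\ge0$, put $\A(t)=\sum_{n\le t}a(n)$, and let $\A(t;q,a)$ be the part of this sum with $n\equiv a\pmod q$. We are given a finite set $\Sbad$ of primes and a multiplicative function $h$ with $0\le h(n)\le1$. All moduli are to be free of primes in $\Sbad$, which we write as $(q,\Sbad)=1$. The proportion of the sequence expected in the class $a\pmod q$ is, as in \cite[(2.2)]{GS},
\[
\rho_q(a)=\frac1{\phi(q/m)}\sum_{e\mid q/m}\mu(e)\frac{h(em)}{em},\qquad m=(a,q).
\]
By M\"obius inversion, $\rho_q$ is the only function on $\mathbb Z/q\mathbb Z$ that is invariant under multiplication by units and gives the multiples of $e$ total mass $h(e)/e$ for every $e\mid q$. Both properties survive reduction modulo a divisor $d$ of $q$, since units modulo $d$ lift to units modulo $q$. Therefore
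\begin{equation}\label{eq:compat}
\rho_d(a)=\sum_{\substack{b\bmod q\\ b\equiv a\ (\mathrm{mod}\ d)}}\rho_q(b)\qquad(d\mid q).
\end{equation}
For squarefree $d$ the definition reads
\begin{equation}\label{eq:sqfree}
\rho_d(a)=\frac{f_d(a)}{d\gamma_d},\qquad\text{where}\quad
\gamma_d=\prod_{p\mid d}\frac{p-1}{p-h(p)},\quad f_d(a)=\prod_{p\mid(a,d)}h(p)\gamma_p .
\end{equation}

Fix a large $x$ with $\A(x)>0$, and rescale the sequence so that $\A(x)=x$. The measures of irregularity in \cite[(2.4), (2.7)]{GS} are unchanged by rescaling, and become
\[
\Delta_q=\frac{\phi(q)}{x}\max_{\substack{x/4\le t\le x\\ a\bmod q}}\big|\A(t;q,a)-\rho_q(a)t\big|,
\qquad
\tilde\Delta(y)=\max_{(v,v+y)\subset(x/4,x)}\frac{|\A(v+y)-\A(v)-y|}{y}.
\]
We compare them with the quantity
\[
\varepsilon_d(y)=\frac1{\gamma_d\,y}\sum_{s=1}^{y}f_d(s)-1,
\]
which depends only on $h$.

\begin{proposition}\label{prop:maier}
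Let $(q,\Sbad)=1$, let $d\le x/8$ be a squarefree divisor of $q$, and let $y\le x/4$ be a positive integer. Then
\[
|\varepsilon_d(y)|\ll\frac q{\phi(q)}\Delta_q+\tilde\Delta(y).
\]
If $\ell\notin\Sbad$ is a prime with $\ell\nmid d$ and $x/(8y)\le\ell\le x/(4y)$, then also
\[
|\varepsilon_d(y)|\ll\frac q{\phi(q)}\Delta_q+\Delta_\ell+\frac dx .
\]
\end{proposition}

\begin{proof}
Put $D=q\Delta_q/\phi(q)$. Adding up $q/d$ classes modulo $q$ and using \eqref{eq:compat}, we get
\[
|\A(t;d,a)-\rho_d(a)t|\le Dx/d\qquad(x/4\le t\le x).
\]
For the first assertion take $\ell=1$. Let $R=\lceil x/(4d)\rceil$, and let $T$ be the average of $a(rd+s\ell)$ over $R<r\le2R$ and $1\le s\le y$. Note that $Rd\ge x/4$ and $2Rd+y\ell\le x$.

For fixed $s$, the sum over $r$ is $Rd\,\rho_d(s\ell)+O(Dx/d)=R\big(f_d(s)/\gamma_d+O(D)\big)$. Thus
\[
T=1+\varepsilon_d(y)+O(D).
\]
Now fix $r$ instead. If $\ell=1$ then the sum over $s$ is $y+O(y\tilde\Delta(y))$, so $T=1+O(\tilde\Delta(y))$. If $\ell$ is prime then the sum over $s$ is $y\big(\ell\rho_\ell(r)+O(\Delta_\ell)\big)$. The number $\ell\rho_\ell(r)-1$ equals $h(\ell)-1$ when $\ell\mid r$, and $(1-h(\ell))/(\ell-1)$ otherwise, so its sum over any interval lies in $[-1,1]$. Hence $T=1+O(\Delta_\ell+1/R)$. Comparing the evaluations of $T$ gives both assertions.
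\end{proof}

We can now state the uncertainty principle, whose proof is in \S4.

\begin{theorem}\label{thm:UP}
Let $x$ be large, let $\Sbad\subset[1,\log\log x]$, and suppose that
\[
\frac{20\log\log\log x}{\log\log x}\le\eta\le\frac1{100},\qquad
(\log x)^\eta\le z\le\frac{\log x}3,\qquad \frac5{\eta^2}\le u\le\sqrt z .
\]
Let $q$ be any integer composed of primes in $[z^{1-\eta},z]$ such that
\begin{equation}\label{eq:hyp}
\sum_{p\mid q}\frac{1-h(p)}p\ge\eta^2 .
\end{equation}
Put $y=\lceil z^u\rceil$ and $\delta=\exp\big(-u(1+4\eta)\log(2u/\eta^2)\big)$. Then, with absolute implied constants,
\begin{equation}\label{eq:UP}
\Delta_q+\tilde\Delta(y)\gg\delta
\qquad\text{and}\qquad
\max_{\substack{\ell\le x/z^u\\(\ell,\Sbad)=1}}\Delta_\ell\gg\delta .
\end{equation}
\end{theorem}

Theorems 2.4 and 2.5 of \cite{GS} assume that $\sum_{z^{1-\eta}\le p\le z}(1-h(p))/p\ge\eta\log(1/(1-\eta))$. This exceeds $\eta^2$, so the product of all these primes satisfies \eqref{eq:hyp}. The second bound in \eqref{eq:UP} then gives their Theorem 2.4. The first gives their Theorem 2.5: either $\tilde\Delta(y)\gg\delta$, or $\Delta_q\gg\delta$ for every $q$ as above.

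\section{Oscillations of multiplicative functions}

\subsection{Both signs, for a prescribed modulus}

Let $z$ exceed a large absolute constant, and let $q$ have no prime factor above $z$. Let $f$ be any multiplicative function with $0\le f\le1$ such that $f(p^j)=1$ whenever $p\nmid q$. Write $f(n)=\sum_{d\mid n}g(d)$. Then $g(p)=f(p)-1$ and $|g(p^j)|\le1$, and $g(p^j)=0$ for $p\nmid q$ and $j\ge1$. So
\[
G(s)=\sum_{d\ge1}\frac{g(d)}{d^s}=\prod_{p\mid q}G_p(p^{-s}),\qquad
G_p(w)=\sum_{j\ge0}g(p^j)w^j=(1-w)\sum_{j\ge0}f(p^j)w^j,
\]
converges absolutely for $\re s>0$. For $0<w<1$ we have $1-w\le G_p(w)\le1$, and hence $0\le G(s)\le1$ for real $s>0$. The error term to be studied is
\[
E(u)=z^{-u}\sum_{n\le z^u}\big(f(n)-G(1)\big).
\]
Given $1\le\xi\le\frac23\log z$, put
\[
\sigma=1-\frac{\xi}{\log z}\ge\frac13,\qquad t_d=\frac{\log d}{\log z},\qquad b_p=\frac{1-f(p)}{p^{\sigma}} .
\]
The quantities $H(\xi)$, $H_2(\xi)$ and $J(\xi)$ of \cite{GS} are then
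\[
H=\sum_{p\mid q}b_p,\qquad H_2=\sum_{p\mid q}b_p(1-t_p)^2,\qquad J=\sum_{p\mid q}p^{-2\sigma}.
\]

\begin{theorem}\label{thm:osc}
For all $u$ we have $|E(u)|\le\exp(H-\xi u+5J)$. Suppose also that $\xi\ge\pi$ and $H\ge20H_2+76J+20$, so that
\[
\tau=\sqrt{(5H_2+19J+5)/H}\le\tfrac12 .
\]
Then the interval $I=[H(1-2\tau),H(1+2\tau)]$ contains points $u_+$ and $u_-$ with
\[
\pm E(u_\pm)\ge\frac1{32\tau\xi H}\exp\big(H-\xi u_\pm-5H_2-5J\big).
\]
\end{theorem}

Theorem 3.1 of \cite{GS} is this statement with $20$ in place of $32\tau$, which is at most $16$. We begin with the Euler product. The point, as in \cite{GS}, is that $e^{i\pi t_p}$ is close to $-1$ when $p$ is close to $z$.

\begin{lemma}\label{lem:euler}
Put $B=\exp(H-5H_2-5J)$. Then $|G(\sigma-i\pi/\log z)|\ge B$.
\end{lemma}

\begin{proof}
Fix $p\mid q$, and write $r=p^{-\sigma}<\frac45$, $t=t_p$, $b=b_p$. It is enough to prove that
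\[
\log|G_p(re^{i\pi t})|\ge b-5b(1-t)^2-5r^2 .
\]
If $r\le\frac13$ then $\re G_p(re^{i\pi t})\ge1+Y$, where $Y=b\cos(\pi(1-t))-\frac32r^2$. Since $|Y|\le\frac32r\le\frac12$,
\[
\log(1+Y)\ge Y-Y^2\ge b-\tfrac{\pi^2}2b(1-t)^2-\tfrac{15}4r^2,
\]
which suffices. If $r>\frac13$ then $p<27$, so $t\ll1/\log z$ and $b-5b(1-t)^2\le0$. Also $G_p(r)\ge1-r\ge e^{-4r^2}$, because $-\log(1-r)\le r+r^2/(2-2r)\le4r^2$ on $[\frac13,\frac45]$. Hence $|G_p(re^{i\pi t})|\ge e^{-4r^2}-O(1/\log z)\ge e^{-5r^2}$, as $z$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Write $\{X\}$ for the fractional part of $X$. For every $X>0$,
\[
\sum_{n\le X}\big(f(n)-G(1)\big)=\sum_dg(d)\lfloor X/d\rfloor-G(1)\lfloor X\rfloor=G(1)\{X\}-\sum_dg(d)\{X/d\}.
\]
Take $X=z^u$ and divide by $X^\sigma$. We obtain, for all real $u$,
\begin{equation}\label{eq:conv}
W(u):=e^{\xi u}E(u)=G(1)K(u)-\sum_d\frac{g(d)}{d^\sigma}K(u-t_d),\qquad K(v)=\frac{\{z^v\}}{z^{\sigma v}} .
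\end{equation}
All that we need about the kernel is that $K(v)=e^{\xi v}$ for $v<0$, and $0\le K(v)\le z^{-v/3}$ for $v\ge0$. In particular $0\le K(v)\le e^{-\xi|v|/2}$ for all $v$.

\smallskip
\emph{Taking absolute values in \eqref{eq:conv}.} Since $0\le G(1)\le1=g(1)$, we have
\begin{equation}\label{eq:abs}
|W(u)|\le\sum_d\frac{|g(d)|}{d^\sigma}K(u-t_d).
\end{equation}
Let $|\lambda|\le\frac12$. As $z$ is large, $p^{-\sigma}e^{\lambda t_p}\le2^{-1/3+1/(2\log z)}\le\frac45$. The Euler product therefore gives
\begin{equation}\label{eq:rankin}
\sum_d\frac{|g(d)|}{d^\sigma}e^{\lambda t_d}\le\exp\Big(\sum_{p\mid q}b_pe^{\lambda t_p}+5e^{2|\lambda|}J\Big).
\end{equation}
Since $K\le1$, the case $\lambda=0$ proves the first assertion.

Now assume the further hypotheses. For $0\le t\le1$ we have
\[
e^{\lambda t}\le1+\lambda+\tfrac34\lambda^2+(1-t)^2 .
\]
For $\lambda\ge0$ this follows from $e^{\lambda t}\le e^\lambda$. For $\lambda<0$ it follows from $e^{\lambda t}\le1+\lambda t+\frac12\lambda^2$ and $|\lambda|(1-t)\le\frac14\lambda^2+(1-t)^2$. Also $\int_{\mathbb R}K(v)e^{\lambda v}\,dv\le4\xi/(\xi^2-4\lambda^2)\le5/\xi$. So \eqref{eq:abs} and \eqref{eq:rankin} give
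\[
\int_{\mathbb R}|W(u)|e^{\lambda(u-H)}\,du\le\frac5\xi\exp\big(H+\tfrac34\lambda^2H+H_2+14J\big).
\]
If $u\notin I$ then $\lambda(u-H)\ge2\tau^2H$ for one of $\lambda=\pm\tau$. By the definition of $\tau$, it follows that
\begin{equation}\label{eq:tail}
\int_{\mathbb R\setminus I}|W(u)|\,du\le\frac{10}\xi\exp\big(H-\tfrac54\tau^2H+H_2+14J\big)\le\frac{10e^{-25/4}}{\xi}B\le\frac B{50\xi}.
\end{equation}

\smallskip
\emph{Taking Fourier transforms in \eqref{eq:conv}.} With $\widehat W(\omega)=\int_{\mathbb R}W(u)e^{i\omega u}\,du$, termwise integration gives
\[
\widehat W(\omega)=\widehat K(\omega)\big(G(1)-G(\sigma-i\omega/\log z)\big).
\]
Hence $|\widehat W(0)|\le\widehat K(0)\le4/\xi$. Since $K(v)\cos\pi v\ge0$ on $[0,\frac12]$, we also have
\[
\re\widehat K(\pi)\ge\frac\xi{\xi^2+\pi^2}-\int_{1/2}^\infty z^{-v/3}\,dv\ge\frac1{2\xi}-\frac{2z^{-1/6}}\xi\ge\frac1{3\xi}.
\]
So Lemma \ref{lem:euler} gives $\int_{\mathbb R}|W|\ge|\widehat W(\pi)|\ge(B-1)/(3\xi)$.

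\smallskip
Finally, $\max(\pm W,0)=\frac12(|W|\pm W)$. The two bounds just obtained and \eqref{eq:tail} show that, for each sign,
\[
\int_I\max(\pm W(u),0)\,du\ge\frac{B-1}{6\xi}-\frac2\xi-\frac B{50\xi}>\frac B{8\xi},
\]
because $B\ge e^{3H/4}\ge e^{15}$. As $I$ has length $4\tau H$, it contains a point where $\pm W\ge B/(32\tau\xi H)$. This is the second assertion.
\end{proof}

\subsection{A large error, for some divisor of the modulus}

We return to the functions $f_d$ of \eqref{eq:sqfree}. The following general form of the example in \S1a is all that the uncertainty principle requires.

\begin{proposition}\label{prop:blocks}
Let $q_1,\dots,q_k$ be pairwise coprime squarefree integers with no prime factor below $P$, and let $y<P^k$ be a positive integer. Then some divisor $d$ of $q_1\cdots q_k$ satisfies
\[
|\varepsilon_d(y)|\ge\prod_{i=1}^k\frac{1-\gamma_{q_i}}{1+\gamma_{q_i}} .
\]
\end{proposition}

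\begin{proof}
Each positive integer $s\le y$ is coprime to some $q_i$, and then $f_{q_i}(s)=1$. Let $d$ run over the products $\prod_{i\in U}q_i$ with $U\subset\{1,\dots,k\}$. Since $f_d(s)$ and $\gamma_d$ are multiplicative in $d$,
\[
0=\frac1y\sum_{s=1}^y\prod_{i=1}^k\big(1-f_{q_i}(s)\big)
=\sum_U(-1)^{|U|}\gamma_d\big(1+\varepsilon_d(y)\big)
\ge\prod_{i=1}^k(1-\gamma_{q_i})-\max_d|\varepsilon_d(y)|\prod_{i=1}^k(1+\gamma_{q_i}).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:UP}}

We first record the sizes of the parameters. We have $z\ge(\log\log x)^{20}$, so $z$ is large, $\eta\ge z^{-1/20}$, and $(q,\Sbad)=1$. Let $q_0$ be the product of the primes dividing $q$. By \eqref{eq:cheb}, $q/\phi(q)\ll1$ and $q_0\le4^z\le\sqrt x$. Both $y$ and $1/\delta$ are at most $\exp(O(\sqrt z\log z))=x^{o(1)}$.

Take $P=z^{1-\eta}$ and $k=\lfloor(1+2\eta)u\rfloor$. Since $\eta u\ge500$, we have $(1-\eta)k\ge u+1$, and so $y<P^k$. Give each prime $p\mid q$ the weight $(1-h(p))/p$. Every weight is at most $1/P\le\eta^3/k$, because $k\le2\sqrt z$. Form a block by collecting unused primes until their total weight first reaches
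\[
m=(1-\eta)\eta^2/k .
\]
Such a block has weight at most $\eta^2/k$, so by \eqref{eq:hyp} we can form $k$ disjoint blocks. Let $q_i$ be the product of the primes in the $i$th block. Then
\[
\frac1{\gamma_{q_i}}=\prod_{p\mid q_i}\Big(1+\frac{1-h(p)}{p-1}\Big)\ge1+m,
\]
and therefore
\[
\frac{1+\gamma_{q_i}}{1-\gamma_{q_i}}\le1+\frac2m\le(1+4\eta)\frac{2u}{\eta^2}\le\Big(\frac{2u}{\eta^2}\Big)^{1+\eta}.
\]
As $(1+\eta)k\le(1+4\eta)u$, Proposition \ref{prop:blocks} provides a divisor $d$ of $q_0$ with $|\varepsilon_d(y)|\ge\delta$.

The first part of Proposition \ref{prop:maier} now gives $\Delta_q+\tilde\Delta(y)\gg\delta$. For the other bound, use Bertrand's postulate to choose a prime $\ell\in[x/(8y),x/(4y)]$. It exceeds $\sqrt x$, so $\ell\nmid d$ and $\ell\notin\Sbad$. Apply the second part of Proposition \ref{prop:maier} with $q_0$ in place of $q$. Since $d/x\le x^{-1/2}=o(\delta)$, it gives $\Delta_{q_0}+\Delta_\ell\gg\delta$. Both $q_0$ and $\ell$ are at most $x/z^u$, and this proves \eqref{eq:UP}. \qed

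\end{document}
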